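\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Topological recursion by partial fractions]{Topological recursion for
monotone Hurwitz numbers: A proof by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monotone Hurwitz numbers count transitive factorisations of a permutation into
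transpositions whose larger entries weakly increase. Hahn, van Ittersum and Leid
proved that they are computed by the Chekhov--Eynard--Orantin (CEO) topological
recursion on the curve $x=(z-1)^2/z$, $y=z/(z-1)^3$. We give a short proof of this
theorem, starting from the definition of the numbers. The cut-and-join recursion
takes the non-negative part of a Laurent expansion of a certain rational function,
and the topological recursion takes the principal part of the same function at a
branch point. The two agree by partial fractions. We use neither the polynomiality
of monotone Hurwitz numbers nor any general theorem on topological recursion.
Polynomiality follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Hurwitz numbers count branched covers of a Riemann surface or, equivalently,
factorisations in the symmetric group. Ordering the transpositions of a
factorisation by their larger entries leads to the \emph{monotone Hurwitz numbers},
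which Goulden, Guay-Paquet and Novak found in the expansion of the
Harish-Chandra--Itzykson--Zuber integral \cite{GGPN14}. Up to normalisation, they
are the coefficients of the cumulants of the Weingarten function.

In their work on triply mixed coverings, Hahn, van Ittersum and Leid were led to
the spectral curve
\begin{equation}\label{eq:curve}
x(z)=\frac{(z-1)^2}{z},\qquad y(z)=\frac{z}{(z-1)^3}
\end{equation}
by the count of strictly monotone covers of an elliptic curve. They showed that
CEO topological recursion \cite{EO07} on this curve produces the monotone Hurwitz
numbers of the sphere \cite[Theorem 7.3]{HIL19}. This is the ``mysterious
topological recursion'' of their title, and it is the theorem we reprove. Their
results on quasimodularity, quantum curves and double Hurwitz numbers are
independent of it and are not treated here.

\subsection{Previous results}
A change of variables turns the theorem into an earlier one of Do, Dyer and Mathews
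\cite{DDM17}, see Remark~\ref{rem:ddm}. We therefore review the proofs of both.

\subsubsection*{Proofs through polynomiality}
The proofs in \cite{DDM17,HIL19} have two inputs: the cut-and-join recursion
\cite{GGPN13a} and the polynomiality theorem \cite{GGPN13b}. The second is the
difficult one. It continues the generating series to the spectral curve, and gives
their poles and their behaviour under the involution. One then symmetrises the
cut-and-join equation and checks that the surplus terms have no residue. In
\cite{HIL19} the case $(g,n)=(0,3)$ is verified separately from the closed formula
in genus zero. The brief proof of Dunin-Barkowski, Kramer, Popolitov and Shadrin
\cite{DKPS19} also assumes polynomiality, and combines it with a general theorem
on abstract loop equations.

\subsubsection*{Proofs through integrability and Virasoro constraints}
The theorem is also a special case of results on weighted Hurwitz numbers, obtained
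from KP integrability \cite{BDKS24} or from Whittaker vectors for
$\mathcal W$-algebras \cite{CDO24a}. The proof closest to ours is that of
Chidambaram, Do{\l}\k{e}ga and Osuga \cite{CDO24b}, which covers a one-parameter
deformation and does not assume polynomiality. They convert the constraints of
\cite{CDO24a} into formal loop equations, and show that the correlators of the
refined topological recursion solve them, using the structure theory of
\cite{KO23}. A derivation of this kind from a cut-and-join equation is indicated in
\cite[Appendix B]{FHKM25}.

\subsubsection*{Loop equations for maps}
The idea of solving loop equations inductively by moving a contour to the branch
points is due to Eynard \cite{Eyn04}. For dessins d'enfants, topological recursion
was derived from a combinatorial recursion in \cite{DMSS13,KZ15}, in a coordinate
in which the involution is a change of sign and the correlators are Laurent
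polynomials. We borrow both ideas.

\subsection{Results of this paper}

\subsubsection*{Topological recursion by partial fractions}
Theorem~\ref{thm:main} is the full statement of \cite[Theorem 7.3]{HIL19}. To prove
it we put $u=-1/x$ and collect the terms of the cut-and-join recursion in one
function $Q_{g,n}$. The terms in which two cycles merge are usually written as
divided differences. We keep them instead as double poles $(u-u_j)^{-2}$ under a
truncation sign, so that the recursion reads
\[
\sqrt{1-4u}\;M_{g,n}=[\,uQ_{g,n}\,]_{\ge0}
\]
for the generating series $M_{g,n}$. With this choice $-Q_{g,n}$ is exactly the
quadratic expression in the topological recursion, for every $(g,n)$ with
$2g-2+n>0$. That expression is visibly invariant under the involution, so
$uQ_{g,n}$ is rational in $u$. Its partial fraction decomposition is the theorem.

Our contribution is this arrangement of the argument. It leaves no surplus terms to
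estimate, and needs no separate treatment of $(0,3)$ or $(1,1)$. It uses no
polynomiality theorem, no characters or integrability, and no property of
topological recursion beyond its definition. We include the known short proof of
the cut-and-join recursion, so that no step relies on a cited result.

\subsubsection*{Polynomiality}
The induction also shows that the generating series are Laurent polynomials in the
variables $\sqrt{1-4u_i}$. Thus polynomiality, the main input of
\cite{DDM17,DKPS19,HIL19}, becomes a consequence (Corollary~\ref{cor:poly}).

\subsubsection*{Structure of the paper}
Section~\ref{sec:pre} contains the definitions and the cut-and-join recursion. The
theorem is stated and proved in Section~\ref{sec:tr}, and polynomiality is deduced
in Section~\ref{sec:poly}. Two cases are worked out in Appendix~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

The statements and arguments of this section are known. They are due to Jucys
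\cite{Juc74} and to Goulden, Guay-Paquet and Novak
\cite[Section 1.5 and Theorem 2.1]{GGPN13a}. Throughout, $N=\{2,\dots,n\}$, and a
set used as a subscript denotes a tuple, as in $\mu_I=(\mu_i)_{i\in I}$.

\subsection{Monotone Hurwitz numbers}

\begin{definition}
A \emph{monotone factorisation} of $\pi\in S_d$ of length $r$ is an expression
\[
\pi=(a_1\,b_1)\cdots(a_r\,b_r),\qquad a_i<b_i,\qquad b_1\le\dots\le b_r .
\]
Its \emph{orbits} are the orbits on $\{1,\dots,d\}$ of the group generated by the
factors. It is \emph{connected} if it has only one orbit.
\end{definition}

\begin{remark}\label{rem:orbits}
Each orbit is a union of cycles of $\pi$. A monotone factorisation with prescribed
orbits is the same as a connected monotone factorisation of the restriction of
$\pi$ to each of them. Indeed, factors from different orbits commute and have
different larger entries, so there is exactly one monotone way to interleave them.
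\end{remark}

\begin{lemma}
The number of connected monotone factorisations of $\pi$ of length $r$ depends only
on $r$ and the cycle type of $\pi$.
\end{lemma}

\begin{proof}
Let $J_b=\sum_{a<b}(a\,b)\in\Q[S_d]$. Since $J_b$ commutes with $S_{b-1}$, these
elements commute with each other. The number of all monotone factorisations is the
coefficient of $\pi$ in the complete symmetric polynomial $h_r(J_1,\dots,J_d)$. The
transposition $\theta=(b\;\,b+1)$ commutes with $J_c$ for $c\ne b,b+1$, and
\[
\theta J_b=J_{b+1}\theta-1,\qquad \theta J_{b+1}=J_b\theta+1 .
\]
Hence $\theta$ commutes with $J_b+J_{b+1}$ and $J_bJ_{b+1}$. So
$h_r(J_1,\dots,J_d)$ is central, and the number of all monotone factorisations
depends only on the cycle type. The same holds for the number of those with several
orbits, by Remark~\ref{rem:orbits} and induction on $d$. Now subtract.
\end{proof}

If $\pi$ has $n$ cycles, its sign shows that the length of any factorisation is
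$2g-2+n+d$ for some $g\in\Z$.

\begin{definition}
Let $\mu\in\Z_{>0}^n$ and $|\mu|=\mu_1+\dots+\mu_n$. We write $m_{g,n}(\mu)$ for
the number of connected monotone factorisations of length $2g-2+n+|\mu|$ of one
fixed permutation with cycle lengths $\mu_1,\dots,\mu_n$.
\end{definition}

This number is symmetric in the $\mu_i$. The monotone Hurwitz number with labelled
cycles is $\vec H_{g,n}(\mu)=m_{g,n}(\mu)/(\mu_1\cdots\mu_n)$.

\subsection{The cut-and-join recursion}

\begin{proposition}
We have $m_{0,1}(1)=1$, and in all other cases
\begin{equation}\label{eq:cj}
\begin{split}
m_{g,n}(\mu)={}&\sum_{j\in N}\mu_j\,m_{g,n-1}(\mu_1+\mu_j,\mu_{N\setminus\{j\}})\\
&+\sum_{\substack{\alpha+\beta=\mu_1\\ \alpha,\beta\ge1}}
\bigg(m_{g-1,n+1}(\alpha,\beta,\mu_N)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}
m_{g_1,|I|+1}(\alpha,\mu_I)\,m_{g_2,|J|+1}(\beta,\mu_J)\bigg).
\end{split}
\end{equation}
Moreover, $m_{g,n}=0$ for $g<0$.
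\end{proposition}

\begin{proof}
Let $d=|\mu|$. For $d=1$ there is only the empty factorisation, so assume $d\ge2$.
Choose $\pi$ so that $d$ lies in its first cycle, of length $\mu_1$. In a connected
factorisation some factor moves $d$, so by monotonicity the last factor is
$(a\,d)$ for some $a<d$. Deleting it leaves a monotone factorisation of
$\pi'=\pi\cdot(a\,d)$, each of whose orbits contains $a$ or $d$. Conversely,
appending $(a\,d)$ to such a factorisation gives a connected monotone one.

Suppose that $a$ is one of the $\mu_j$ elements of the $j$th cycle of $\pi$, where
$j\in N$. Then $a$ and $d$ lie in a common cycle of $\pi'$, of length
$\mu_1+\mu_j$. The shorter factorisation is therefore connected, and we get the
first sum.

Otherwise the first cycle splits into a cycle of length $\alpha$ containing $d$ and
one of length $\beta$ containing $a$. Each pair $(\alpha,\beta)$ arises from exactly
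one $a$. The shorter factorisation is either connected, or has two orbits which
separate $d$ from $a$ and divide the other cycles as $I\sqcup J=N$. By
Remark~\ref{rem:orbits} we get the remaining terms. In each case the genera are
determined by the fact that the total length has dropped by one.

If $g<0$, each term on the right has a factor of negative genus. The last claim
follows by induction on the length.
\end{proof}

\section{Topological recursion by partial fractions}\label{sec:tr}

We keep the normalisation of \cite{HIL19}. Let $x,y$ be as in \eqref{eq:curve}. The
zeros of $\dd x$ are $z=\pm1$, and $x$ is invariant under $\sigma(z)=1/z$.

\begin{definition}
Put $C_{g,n}(\mu)=(-1)^{n+|\mu|}m_{g,n}(\mu)$ and, with $x_i=x(z_i)$,
\[
\omega_{g,n}(z_1,\dots,z_n)=\sum_{\mu\in\Z_{>0}^n}C_{g,n}(\mu)
\prod_{i=1}^n\frac{\dd x_i}{x_i^{\mu_i+1}}
+\delta_{g,0}\delta_{n,2}\frac{\dd x_1\,\dd x_2}{(x_1-x_2)^2}.
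\]
\end{definition}

Below, $\sum'$ is the sum over $g_1+g_2=g$ and $I\sqcup J=N$ in which neither
$(g_1,I)$ nor $(g_2,J)$ equals $(0,\emptyset)$. We call $(g,n)$ \emph{stable} if
$2g-2+n>0$.

\begin{theorem}[{\cite[Theorem 7.3]{HIL19}}]\label{thm:main}
For $g\ge0$ and $n\ge1$, the series $\omega_{g,n}$ converges near
$z_1=\dots=z_n=\infty$ and extends to a rational multidifferential. We have
\[
\omega_{0,1}=y\,\dd x,\qquad
\omega_{0,2}(z_1,z_2)=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2},
\]
and for stable $(g,n)$
\begin{multline}\label{eq:tr}
\omega_{g,n}(z_1,z_N)=\sum_{p=\pm1}\Res_{z=p}K(z_1,z)
\Big[\omega_{g-1,n+1}(z,\sigma(z),z_N)\\
+\sideset{}{'}\sum\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\sigma(z),z_J)\Big],
\end{multline}
where
\[
K(z_1,z)=\frac{\frac12\int_{\sigma(z)}^z\omega_{0,2}(z_1,\cdot)}
{\omega_{0,1}(z)-\omega_{0,1}(\sigma(z))}
=\frac{z(z-1)^3\,\dd z_1}{2(z+1)(z_1-z)(z_1z-1)\,\dd z}.
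\]
The residue at $z=1$ is zero.
\end{theorem}

We work in the coordinates
\[
u=-\frac1x,\qquad s=\frac{z+1}{z-1},\qquad\text{so that}\qquad
s^2=1-4u,\qquad \dd u=-\tfrac12s\,\dd s .
\]
The involution $\sigma$ becomes $s\mapsto-s$. The points $z=\infty,-1,1$ become
$s=1,0,\infty$, and lie over $u=0,\frac14,\infty$. To compare a power series in $u$
with a function of $s$, we use the branch $s=\sqrt{1-4u}$ with positive real part
on $|u|<\frac14$. The same conventions apply to $z_i,u_i,s_i$. Let
\[
M_{g,n}(u_1,\dots,u_n)=\sum_{\mu\in\Z_{>0}^n}m_{g,n}(\mu)\,
u_1^{\mu_1-1}\cdots u_n^{\mu_n-1}.
\]
We have $(-1)^{k+1}x^{-k-1}\dd x=u^{k-1}\dd u$, and $\dd x_1\dd x_2/(x_1-x_2)^2$ is
invariant under M\"obius transformations. Hence
\begin{equation}\label{eq:omegaM}
\omega_{g,n}=\Big(M_{g,n}+\frac{\delta_{g,0}\delta_{n,2}}{(u_1-u_2)^2}\Big)
\dd u_1\cdots\dd u_n .
\end{equation}

\begin{definition}
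For $(g,n)\neq(0,1)$, let
\begin{multline}\label{eq:Q}
Q_{g,n}(u,u_N)=M_{g-1,n+1}(u,u,u_N)
+\sideset{}{'}\sum M_{g_1,|I|+1}(u,u_I)\,M_{g_2,|J|+1}(u,u_J)\\
+\sum_{j\in N}\frac{M_{g,n-1}(u,u_{N\setminus\{j\}})}{(u-u_j)^2}.
\end{multline}
We regard this as an element of $\Q((u))[[u_N]]$ by expanding
$(u-u_j)^{-2}=\sum_{k\ge1}k\,u_j^{k-1}u^{-k-1}$. The symbol $[\,\cdot\,]_{\ge0}$
means that all negative powers of $u$ are discarded.
\end{definition}

\begin{proposition}\label{prop:regular}
We have $2uM_{0,1}(u)=1-s$, and for $(g,n)\ne(0,1)$
\begin{equation}\label{eq:regular}
s\,M_{g,n}(u,u_N)=[\,uQ_{g,n}(u,u_N)\,]_{\ge0}.
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:cj} by $u^{\mu_1-1}\prod_{j\in N}u_j^{\mu_j-1}$ and sum over
$\mu$. For $(g,n)=(0,1)$ we get $M_{0,1}=1+uM_{0,1}^2$, that is,
$(1-2uM_{0,1})^2=1-4u$. This is the first claim.

In the other cases, the coefficient of this monomial in
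$u\,M_{g,n-1}(u,u_{N\setminus\{j\}})/(u-u_j)^2$ is
$\mu_j\,m_{g,n-1}(\mu_1+\mu_j,\mu_{N\setminus\{j\}})$, and the truncation imposes
$\mu_1\ge1$. This accounts for the first line of \eqref{eq:cj}. The second line
gives $u$ times the first two terms of \eqref{eq:Q}, together with the two products
omitted from $\sum'$. These contribute $2uM_{0,1}M_{g,n}=(1-s)M_{g,n}$, which we
move to the left.
\end{proof}

This determines the initial data of the recursion. The closed forms of $M_{0,1}$
and $M_{0,2}$ already appear in \cite[Section 2.3]{GGPN13a}.

\begin{lemma}\label{lem:initial}
The differentials $\omega_{0,1}$ and $\omega_{0,2}$ are as stated in
Theorem~\ref{thm:main}. Moreover,
\[
M_{0,2}(u_1,u_2)=\frac{4}{s_1s_2(s_1+s_2)^2},\qquad
K(z_1,z)=\frac{u\,\dd u_1}{2s_1(u-u_1)\,\dd u}.
\]
\end{lemma}

\begin{proof}
We have $M_{0,1}=2/(1+s)=(z-1)/z=x^2y$ and $\dd u=\dd x/x^2$, so
$\omega_{0,1}=y\,\dd x$.

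For a power series $f$ we have $[f(u)/(u-u_2)]_{\ge0}=(f(u)-f(u_2))/(u-u_2)$. Take
$f=uM_{0,1}=(1-s)/2$. Then $uQ_{0,2}=f(u)/(u-u_2)^2$, and \eqref{eq:regular} gives
\[
s\,M_{0,2}(u,u_2)=\frac{\partial}{\partial u_2}\frac{f(u)-f(u_2)}{u-u_2}
=\frac{\partial}{\partial u_2}\frac{2}{s+s_2}=\frac{4}{s_2(s+s_2)^2}.
\]
By \eqref{eq:omegaM} and M\"obius invariance,
\[
\omega_{0,2}=\Big(\frac{1}{(s_1+s_2)^2}+\frac{4s_1s_2}{(s_1^2-s_2^2)^2}\Big)
\dd s_1\dd s_2=\frac{\dd s_1\,\dd s_2}{(s_1-s_2)^2}
=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}.
\]
Finally, the numerator of $K$ is
$s\,\dd s_1/(s_1^2-s^2)=-s\,\dd u_1/\big(2s_1(u-u_1)\big)$, and its denominator is
$-s\,\dd u/u$. Substituting $u=-z/(z-1)^2$ and $s=(z+1)/(z-1)$, and likewise for
$z_1$, gives the expression for $K$ in the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By induction on $2g-2+n>0$, we prove \eqref{eq:tr} together with
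\begin{equation}\label{eq:laurent}
M_{g,n}\in(s_1\cdots s_n)^{-3}\,\Q[s_1^{-2},\dots,s_n^{-2}],
\end{equation}
which implies convergence and rationality. Fix a stable pair $(g,n)$, and write
$Q=Q_{g,n}$ and $\dd u_N=\dd u_2\cdots\dd u_n$. Each non-zero series $M_{h,k}$ in
\eqref{eq:Q} has $0\le 2h-2+k<2g-2+n$. So either it is $M_{0,2}$, or it satisfies
\eqref{eq:laurent} by induction. In particular, no separate base case is needed. As
$u-u_j=(s_j^2-s^2)/4$, it follows that
\begin{equation}\label{eq:ring}
Q\in\Q\big[s^{-1},\ s_j^{-1},\ (s+s_j)^{-1},\ (s-s_j)^{-1}: j\in N\big].
\end{equation}

\smallskip
\emph{Step 1: $-Q$ is the bracket in \eqref{eq:tr}.}
Each of these $M_{h,k}$, viewed as a rational function of the variables $s$ and
$s_j$, satisfies
\begin{equation}\label{eq:flip}
\omega_{h,k}(\sigma(z),z_2,\dots,z_k)
=-M_{h,k}(u,u_2,\dots,u_k)\,\dd u\,\dd u_2\cdots\dd u_k .
\end{equation}
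For stable $(h,k)$ this holds because $M_{h,k}$ is odd in $s$. For $(h,k)=(0,2)$
both sides equal $-\dd s\,\dd s_2/(s+s_2)^2$.

Let $\Omega$ be the bracket in \eqref{eq:tr}. Apply \eqref{eq:flip} to each
differential that has $\sigma(z)$ as an argument, using the symmetry of
$\omega_{g-1,n+1}$ in the first term. Apply \eqref{eq:omegaM} to the factors
$\omega_{g_1,|I|+1}(z,z_I)$. The extra term in \eqref{eq:omegaM} occurs for
$(g_1,I)=(0,\{j\})$ and produces the last sum in \eqref{eq:Q}. Thus
\begin{equation}\label{eq:bracket}
\Omega=-Q\,(\dd u)^2\,\dd u_N .
\end{equation}
Now $\Omega$ is unchanged under $z\mapsto\sigma(z)$, since $\omega_{g-1,n+1}$ is
symmetric and we may exchange $(g_1,I)$ with $(g_2,J)$. Hence $Q$ is even in $s$,
and so it is a rational function of $u$.

\smallskip
\emph{Step 2: partial fractions.}
Fix $u_2,\dots,u_n$ with $|u_j|<\frac14$, and put $F(u)=uQ$. By \eqref{eq:ring},
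the finite poles of $F$ are among $\frac14,u_2,\dots,u_n$. As $s\to\infty$, each
$M_{h,k}$ in \eqref{eq:Q} is $O(s^{-3})$, including $M_{0,2}(u,u)=s^{-4}$. So $F$
vanishes at $u=\infty$. Therefore
\[
F=P+R,
\]
where $P$ is the principal part of $F$ at $u=\frac14$, and $R$ is a linear
combination of negative powers of the $u-u_j$.

Consider the annulus $\max_j|u_j|<|u|<\frac14$, with inner radius $0$ if $n=1$.
There the formal series $uQ$ converges absolutely, and gives the Laurent expansion
of $F$. The expansion of $P$ has only non-negative powers of $u$, and that of $R$
has only negative powers. So \eqref{eq:regular} says that
\begin{equation}\label{eq:principal}
s\,M_{g,n}(u,u_N)=P(u).
\end{equation}
Since $s^2=1-4u$, the function $P$ consists of the terms with $s^{-2},s^{-4},\dots$
in the expansion of $F$ at $s=0$. By \eqref{eq:ring} there are finitely many such
terms, and their coefficients are Laurent polynomials in $s_2,\dots,s_n$ over $\Q$.
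Hence $M_{g,n}$ is a Laurent polynomial whose exponents in the first variable lie
in $\{-3,-5,\dots\}$. As $M_{g,n}$ is symmetric, \eqref{eq:laurent} follows.

\smallskip
\emph{Step 3: the residues.}
By Lemma~\ref{lem:initial} and \eqref{eq:bracket},
\[
K(z_1,z)\,\Omega=\frac{F(u)\,\dd u}{u_1-u}\cdot\frac{\dd u_1\,\dd u_N}{2s_1}.
\]
The form $F(u)\,\dd u/(u_1-u)$ is regular at $u=\infty$, because $F$ vanishes
there. So the residue at $z=1$ is zero. At $u=\frac14$ this form has residue
$P(u_1)$, as one sees by expanding $1/(u_1-u)$ in powers of $u-\frac14$. The map
$z\mapsto u$ has local degree two at $z=-1$, which doubles the residue. The
right-hand side of \eqref{eq:tr} is therefore $s_1^{-1}P(u_1)\,\dd u_1\dd u_N$. By
\eqref{eq:principal} and \eqref{eq:omegaM}, this is $\omega_{g,n}(z_1,z_N)$.
\end{proof}

\begin{remark}\label{rem:ddm}
In the coordinate $w=1-1/z$ we have $u=(w-1)/w^2$ and $y\,\dd x=w\,\dd u$. These
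are the covering map and the form $\omega_{0,1}$ of \cite[Theorem 1]{DDM17}, and
$z=-1$ is their ramification point $w=2$. The involution and $\omega_{0,2}$ also
agree. Since $z=1$ does not contribute, the spectral curves of \cite{DDM17} and
\cite{HIL19} produce the same differentials, and the argument above proves both
theorems.
\end{remark}

\section{Polynomiality}\label{sec:poly}

This section is not needed for Theorem~\ref{thm:main}. It recovers the
polynomiality property of \cite{GGPN13b} by taking coefficients in
\eqref{eq:laurent}.

\begin{corollary}\label{cor:poly}
For stable $(g,n)$ there is a symmetric polynomial $\vec P_{g,n}$ over $\Q$, of
degree at most $3g-3+n$, such that
\[
\vec H_{g,n}(\mu)=\vec P_{g,n}(\mu)\prod_{i=1}^n\binom{2\mu_i}{\mu_i}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:laurent}, $M_{g,n}$ is a symmetric linear combination of monomials
$\prod_is_i^{-2a_i-3}$ with $a_i\ge0$. By the binomial theorem, the coefficient of
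$u^{k-1}$ in $s^{-2a-3}=(1-4u)^{-a-3/2}$ is
\[
\frac k2\binom{2k}{k}\prod_{l=1}^a\frac{2k+2l-1}{2l+1}.
\]
It remains to show that $\sum a_i\le3g-3+n$. Equivalently, each monomial has total
degree at least $-D_{g,n}$ in the $s_i$, where $D_{g,n}=6g-6+5n$. Both $M_{0,2}$
and $(u-u_j)^{-2}$ are homogeneous of degree $-4=-D_{0,2}$, and
\[
D_{g-1,n+1}=D_{g_1,|I|+1}+D_{g_2,|J|+1}=D_{g,n-1}+4=D_{g,n}-1 .
\]
By induction, every monomial in the expansion of $uQ_{g,n}=\frac14(1-s^2)Q_{g,n}$
at $s=0$ has degree at least $1-D_{g,n}$. Now apply \eqref{eq:principal}.
\end{proof}

\appendix
\section{Examples}\label{sec:ex}

We illustrate \eqref{eq:principal} in the two cases with $2g-2+n=1$.

For $(g,n)=(1,1)$ we have $uQ_{1,1}=uM_{0,2}(u,u)=\frac14(s^{-4}-s^{-2})$, which is
its own principal part. Hence
\[
M_{1,1}=\frac{u}{(1-4u)^{5/2}}=u+10u^2+70u^3+\cdots,\qquad
\omega_{1,1}=-\frac{z\,\dd z}{(z+1)^4},\qquad
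\vec P_{1,1}=\frac{\mu_1-1}{12}.
\]

For $(g,n)=(0,3)$, the only term of $Q_{0,3}$ with a double pole at $s=0$ is
$2M_{0,2}(u,u_2)M_{0,2}(u,u_3)$. Since $Q_{0,3}$ is even in $s$, we get
$uQ_{0,3}=8s^{-2}s_2^{-3}s_3^{-3}+O(1)$. Hence
\[
M_{0,3}=\frac{8}{(s_1s_2s_3)^3},\qquad
\omega_{0,3}=\prod_{i=1}^3\frac{2\,\dd z_i}{(z_i+1)^2},\qquad
\vec P_{0,3}=1 .
\]
The two polynomials agree with the table in \cite[Section 2.3]{DDM17}, and
$\omega_{0,3}$ agrees with \cite[Section 7.1]{HIL19}.

\end{document}
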